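# An Elementary Derivation of the Optimal Polynomial Precoder for Secure Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Zhu, Schober, and Bhargava on the polynomial data precoder of minimum mean-square error (MSE) in a multi-cell massive multiple-input multiple-output (MIMO) downlink with artificial noise (AN) and pilot contamination. Once the receiver gain is absorbed into the coefficients, the MSE is an unconstrained quadratic, and completing the square yields the optimum. A symmetry of the channel estimate replaces free probability. The required moments are obtained by counting walks, so no result of random matrix theory is assumed. The proof covers arbitrary path-losses and also identifies the optimum in systems of finite size. It shows that the original formula needs two corrections, which concern the load factor and the variances of the channel estimates. The same method yields a corrected form of the companion theorem on polynomial AN precoding.

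## I. Introduction

In a massive MIMO downlink, regularized channel inversion suppresses multiuser interference well, but the base station (BS) must invert a large matrix in every coherence interval. A polynomial (POLY) precoder replaces the inverse by a matrix polynomial of low degree. Its coefficients depend only on the channel statistics and can be prepared in advance.

For secure transmission, the coefficients must also account for the AN that leaks to the mobile terminals (MTs). Zhu, Schober, and Bhargava [1, Theorem 1] expressed the MSE-optimal coefficients in this setting through the moments of a Wishart matrix. Their derivation uses asymptotic freeness, an eigendecomposition with a Vandermonde matrix, a Lagrangian with two stationarity conditions, and a quoted formula for the moments.

Polynomial receivers and their normal equations go back to [2], and their large-system design to [3]. The closest predecessor of [1] is [4], which minimizes the sum MSE of a POLY precoder using free probability. The designs in [5], [6] rest on deterministic equivalents. The design in [7] avoids free probability by combining uplink-downlink duality with limit theorems for matrices with a variance profile, and it optimizes separate coefficients for each MT.

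The ingredients of our proof are classical. Trading the power constraint for the receiver gain comes from the transmit Wiener filter [8]; see [9] for a Krylov-subspace version and [10] for a related use. Counting closed walks is Wigner's method [11, Chs. 2 and 3], and moment recursions for unequal variances appear in [7], [12]. Our positivity argument is related to the use of non-backtracking walks in [13]. Combining these ideas gives the following.

- We solve the optimization problem of [1, Theorem 1] by one identity for the MSE and one completed square (Appendix A). This also establishes global optimality and uniqueness, whereas [1] checks only stationarity.
- We prove every random matrix fact that is needed (Appendix B). This includes the moment formula, which [1] quotes, and the invertibility of the coefficient matrix, which [1] assumes.
- We show that the formula printed in [1] is not correct as it stands. Our Theorem 1 is the corrected statement, for the same problem and the full channel model of [1].

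Section II fixes the model. Sections III and IV treat the data and AN precoders, Section V compares the results with [1], and Section VI concludes. References to statements in [1] are to its arXiv version.

*Notation:* $\|\cdot\|$ is the Frobenius norm. For a sequence of possibly random square matrices, we write $\mathrm{Tr}\{\mathbf M\}=\lim_{K\to\infty}\frac1K\mathbb E[\mathrm{tr}\{\mathbf M\}]$. We drop the cell index of [1], and write $N$ and $\zeta_l$ for its $N_T$ and $\zeta^l$.

## II. System Model and Preliminaries

### A. System Model

A BS with $N$ antennas serves $K$ single-antenna MTs, where $K,N\to\infty$ with $\beta=K/N\in(0,1]$ fixed. The MTs receive

$$
\mathbf y=\mathbf G\left(\sqrt p\,\mathbf F\mathbf s+\sqrt q\,\mathbf A\mathbf z\right)+\tilde{\mathbf n}.\tag{1}
$$

Here, $\mathbf G\in\mathbb C^{K\times N}$ is the channel, and $\mathbf F$ and $\mathbf A$ are the data and AN precoders. The vector $\tilde{\mathbf n}$ collects the receiver noise, of positive variance, and all signals from other cells. The data $\mathbf s\sim\mathbb{CN}(\mathbf 0,\mathbf I_K)$ and the AN $\mathbf z\sim\mathbb{CN}(\mathbf 0,\mathbf I_N)$ are independent of each other and of everything else.

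The data power $Kp=\phi P_T$ is fixed, so $Np$ is a positive constant. As in [1], the quantities

$$
\boldsymbol\Sigma=\mathbb E[\tilde{\mathbf n}\tilde{\mathbf n}^H],\qquad P_{\rm AN}=\lim_{K\to\infty}\frac qK\,\mathbb E\|\mathbf G\mathbf A\|^2
$$

are regarded as given when $\mathbf F$ is designed, with $\mathrm{Tr}\{\boldsymbol\Sigma\}$ and $P_{\rm AN}$ finite.

### B. Channel Estimation and Pilot Contamination

Let $d_k$ be the path-loss of MT $k$, let $d_k'$ be the sum of the path-losses of the other MTs sharing its pilot, and let $p_\tau\tau$ be the pilot energy. The estimate of its small-scale fading has variance

$$
\theta_k=\frac{p_\tau\tau d_k}{1+p_\tau\tau(d_k+d_k')}.
$$

Put $\mathbf D=\mathrm{diag}\{d_k\}$, $\boldsymbol\Theta=\mathrm{diag}\{\theta_k\}$, and $\boldsymbol\Delta=\mathbf I_K-\boldsymbol\Theta$. Then

$$
\mathbf G=\sqrt N\,\mathbf D^{1/2}\mathbf X+\tilde{\mathbf G},\qquad \mathbb E[\tilde{\mathbf G}^H\tilde{\mathbf G}]=\mathrm{tr}\{\mathbf D\boldsymbol\Delta\}\,\mathbf I_N.\tag{2}
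$$

The normalized estimate $\mathbf X$ has independent entries $X_{ka}\sim\mathbb{CN}(0,\theta_k/N)$. The error $\tilde{\mathbf G}$ has zero mean and is independent of $\mathbf X$. We write $\mathbf W=\mathbf X\mathbf X^H$.

For the limits to exist and be non-trivial, we assume that the $d_k$ are bounded, that the empirical distribution of the pairs $(d_k,\theta_k)$ converges, and that $\mathrm{Tr}\{\mathbf D\boldsymbol\Theta\}>0$. The proofs never use the relation $\boldsymbol\Delta=\mathbf I_K-\boldsymbol\Theta$.

### C. Moments of the Channel Estimate

Define polynomials $m_l$ and numbers $\zeta_l$ by $m_0=1$ and

$$
\zeta_l=\mathrm{Tr}\{m_l(\boldsymbol\Theta)\},\qquad m_{l+1}(t)=t\Big(m_l(t)+\beta\sum_{j=1}^{l}\zeta_j\,m_{l-j}(t)\Big).\tag{3}
$$

**Lemma 1.**

(a) For $\mathbf C\in\{\mathbf I_K,\mathbf D^{1/2},\mathbf D\}$, we have $\mathrm{Tr}\{\mathbf C\mathbf W^l\}=\mathrm{Tr}\{\mathbf C\,m_l(\boldsymbol\Theta)\}$. Moreover, $\frac1K\mathrm{tr}\{\mathbf W^l\}\to\zeta_l$ almost surely.

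(b) If $\boldsymbol\Theta=\theta\mathbf I_K$, then for $l\ge1$,

$$
\zeta_l=\theta^l\sum_{i=0}^{l-1}\binom li\binom l{i+1}\frac{\beta^i}{l}.\tag{4}
$$

(c) $\mathrm{Tr}\{\mathbf Wf(\mathbf W)^2\}>0$ for every non-zero real polynomial $f$.

*Proof:* See Appendix B.

## III. Polynomial Data Precoder

The POLY data precoder of degree $\mathcal I$ is

$$
\mathbf F=\frac1{\sqrt N}\,\mathbf X^H\sum_{i=0}^{\mathcal I}\mu_i\mathbf W^i,\qquad \boldsymbol\mu=[\mu_0,\ldots,\mu_{\mathcal I}]^T\in\mathbb R^{\mathcal I+1}.\tag{5}
$$

With a real receiver gain $\varsigma$, the design problem of [1] is

$$
\min_{\boldsymbol\mu,\varsigma}\ \ \mathrm{mse}=\lim_{K\to\infty}\frac1K\mathbb E\|\varsigma\mathbf y-\mathbf s\|^2\qquad\text{s.t.}\quad\mathrm{Tr}\{\mathbf F^H\mathbf F\}=1.\tag{6}
$$

The constraint makes $\boldsymbol\mu$ of order $\sqrt N$, so $\boldsymbol\mu/\sqrt N$ and $\varsigma$ are held fixed in the limit. By Lemma 1(a), the constraint is the same with or without the expectation in $\mathrm{Tr}$. Set

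$$
\kappa=\beta\,\mathrm{Tr}\{\mathbf D\boldsymbol\Delta\}+\frac{\mathrm{Tr}\{\boldsymbol\Sigma\}+P_{\rm AN}}{Np}>0\tag{7}
$$

and, for $1\le i,j\le\mathcal I+1$,

$$
\psi_i=\mathrm{Tr}\{\mathbf D^{1/2}\mathbf W^i\},\qquad[\boldsymbol\Pi]_{ij}=\mathrm{Tr}\{\mathbf D\mathbf W^{i+j}\}+\kappa\,\zeta_{i+j-1}.\tag{8}
$$

Lemma 1(a) gives these entries explicitly in terms of the path-losses.

**Theorem 1.** The matrix $\boldsymbol\Pi$ is positive definite. Up to a common sign, the unique solution of (6) is

$$
\boldsymbol\mu_{\rm opt}=\gamma\,\boldsymbol\Pi^{-1}\boldsymbol\psi,\qquad\varsigma_{\rm opt}=\frac1{\gamma\sqrt p},\tag{9}
$$

where $\gamma>0$ is fixed by the power constraint. The minimum MSE is $1-\boldsymbol\psi^T\boldsymbol\Pi^{-1}\boldsymbol\psi$.

If $\boldsymbol\Theta=\theta\mathbf I_K$, then for arbitrary $\mathbf D$,

$$
\boldsymbol\mu_{\rm opt}=\gamma_3\,\boldsymbol\Pi^{-1}[\zeta_1,\ldots,\zeta_{\mathcal I+1}]^T,\qquad[\boldsymbol\Pi]_{ij}=\mathrm{Tr}\{\mathbf D\}\,\zeta_{i+j}+\kappa\,\zeta_{i+j-1},\tag{10}
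$$

with $\zeta_l$ given by (4) and $\gamma_3=\gamma\,\mathrm{Tr}\{\mathbf D^{1/2}\}$.

*Proof:* See Appendix A.

*Remark 1:* The closed form (10) is available for arbitrary path-losses if the BS first normalizes its estimates, i.e., uses $\boldsymbol\Theta^{-1/2}\mathbf X$ in place of $\mathbf X$ in (5). In (2), this replaces $(\mathbf D,\boldsymbol\Theta)$ by $(\mathbf D\boldsymbol\Theta,\mathbf I_K)$ and leaves $\tilde{\mathbf G}$ unchanged. Hence, (10) holds with $\mathrm{Tr}\{\mathbf D\boldsymbol\Theta\}$ in place of $\mathrm{Tr}\{\mathbf D\}$, the same $\kappa$, and $\theta=1$ in (4).

*Remark 2:* Suppose that $K>\mathcal I$ and all $d_k,\theta_k$ are positive. Omit all limits and read $\zeta_l$ as $\frac1K\mathbb E[\mathrm{tr}\{\mathbf W^l\}]$. Then Appendix A proves (9) and (10) exactly at that system size, because the bound (17) is positive before the limit is taken. The finite-size optimal vectors $\boldsymbol\mu/\sqrt N$ therefore converge to the asymptotic one.

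## IV. Polynomial AN Precoder

Let $\beta<1$, and let $Nq$ be a positive constant. The POLY AN precoder of [1] is

$$
\mathbf A=\mathbf I_N-\mathbf X^Hg(\mathbf W)\mathbf X,\qquad g(x)=\sum_{j=0}^{\mathcal J}\nu_jx^j,\qquad\boldsymbol\nu\in\mathbb R^{\mathcal J+1}.\tag{11}
$$

In [1, Theorem 2], $P_{\rm AN}$ is minimized subject to $\mathrm{Tr}\{\mathbf A^H\mathbf A\}=1/\beta-1$. This constraint cannot be met, but the formula given there is optimal in a modified sense.

Put $\xi_l=\mathrm{Tr}\{\mathbf D\mathbf W^l\}/\mathrm{Tr}\{\mathbf D\}$. For $1\le i,j\le\mathcal J+1$, let

$$
[\boldsymbol\Omega]_{ij}=\xi_{i+j+1}+\epsilon\,\zeta_{i+j},\qquad\omega_i=\xi_{i+1}+\epsilon\,\zeta_i.
$$

If $\boldsymbol\Theta=\theta\mathbf I_K$, then $\xi_l=\zeta_l$, and these are the matrix and vector of [1, Theorem 2].

**Theorem 2.** Every $\boldsymbol\nu$ gives $\mathrm{Tr}\{\mathbf A^H\mathbf A\}>1/\beta-1$. For each $\epsilon>0$, the vector $\boldsymbol\Omega^{-1}\boldsymbol\omega$ is the unique minimizer of $P_{\rm AN}$ among all coefficient vectors that give the same value of $\mathrm{Tr}\{\mathbf A^H\mathbf A\}$ as it does.

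*Proof:* See Appendix C.

## V. Comparison with the Original Statement

The formula of [1, Theorem 1] is (10) with $\theta=1$ in (4) and without the factor $\beta$ in (7). We show that neither difference can be removed. Write $c=(\mathrm{Tr}\{\boldsymbol\Sigma\}+P_{\rm AN})/(Np)$.

### A. The Load Factor

By (2), the estimation error contributes $\varsigma^2pK\,\mathrm{Tr}\{\mathbf D\boldsymbol\Delta\}$ to the MSE. The term $t_2$ in [1, Appendix B] has $N$ in place of $K$. Our proof works for every $\kappa>0$, so it also shows that the printed vector is the global minimizer of the expression derived there. That expression, however, is not the MSE.

For example, take $\mathbf D=\mathbf I_K$, $\boldsymbol\Theta=\theta\mathbf I_K$, and $\mathcal I=1$. From (4),

$$
\zeta_1\zeta_3-\zeta_2^2=\theta^4\beta,\qquad\zeta_1\zeta_4-\zeta_2\zeta_3=2\theta^5\beta(1+\beta).
$$

Cramer's rule in (10) then gives $\mu_0/\mu_1=-(2\theta(1+\beta)+\kappa)$. For a single cell with $p_\tau\tau=1$ and $\beta=1/2$, we have $\theta=1/2$, and the unique optimal ratio is $-(7/4+c)$. The printed formula gives $-(7/2+c)$. Even with the true moments inserted, it gives $-(2+c)$.

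### B. The Variances of the Estimates

Since $\zeta_1=\mathrm{Tr}\{\boldsymbol\Theta\}$, the moments quoted in [1] hold only for estimates of unit variance. Equal variances, as in all numerical results of [1], merely introduce the factor $\theta^l$ in (4). For unequal variances, $\mathbf D$ need not be asymptotically free from $\mathbf W$, and (8) must be used.

For example, take a single cell in which half of the MTs have parameters $(d_1,\theta_1)$ and half have $(d_2,\theta_2)$, with $d_1>d_2>0$ and hence $\theta_1>\theta_2$. Let $\mathcal I=1$ and $c\to\infty$, so that $\boldsymbol\Pi/\kappa\to\mathbf Z=[\zeta_{i+j-1}]$. Because $[\zeta_1,\zeta_2]^T$ is the first column of $\mathbf Z$, formula (10) would give $\mu_1/\mu_0\to0$. But by (3), the second entry of $\mathbf Z^{-1}\boldsymbol\psi$ is a positive multiple of

$$
\zeta_1\psi_2-\zeta_2\psi_1=\tfrac14\,\theta_1\theta_2(\theta_1-\theta_2)\big(\sqrt{d_1}-\sqrt{d_2}\big)>0.
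$$

## VI. Conclusion

The MSE-optimal POLY data precoder is the solution of an ordinary least-squares problem. Its derivation needs neither free probability nor Lagrange multipliers, and the large-system limit serves only to evaluate the entries of the normal equations. The result is the formula of [1], with the load factor restored and the variances of the channel estimates taken into account.

## Appendix

### A. Proof of Theorem 1

*1) The MSE is a quadratic.* Put $\mathbf w=\varsigma\sqrt p\,\boldsymbol\mu$ and $f(x)=\varsigma\sqrt p\sum_i\mu_ix^i$. Then $\varsigma\sqrt{Np}\,\mathbf F=\mathbf X^Hf(\mathbf W)$, so the power constraint gives

$$
\varsigma^2Np=\mathrm{Tr}\{\mathbf Wf(\mathbf W)^2\}.\tag{12}
$$

By (1) and (2),

$$
\varsigma\mathbf y-\mathbf s=\big(\mathbf D^{1/2}\mathbf Wf(\mathbf W)-\mathbf I_K\big)\mathbf s+\varsigma\sqrt p\,\tilde{\mathbf G}\mathbf F\mathbf s+\varsigma\sqrt q\,\mathbf G\mathbf A\mathbf z+\varsigma\tilde{\mathbf n}.
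$$

The four terms are uncorrelated, since $\mathbf s$ and $\mathbf z$ have zero mean and are independent of the rest, and $\tilde{\mathbf G}$ has zero mean given $\mathbf X$. Also, $\mathbb E\|\tilde{\mathbf G}\mathbf F\|^2=\mathrm{tr}\{\mathbf D\boldsymbol\Delta\}\,\mathbb E\|\mathbf F\|^2$. The last three terms therefore contribute

$$
\varsigma^2\big(Kp\,\mathrm{Tr}\{\mathbf D\boldsymbol\Delta\}+P_{\rm AN}+\mathrm{Tr}\{\boldsymbol\Sigma\}\big)=\kappa\,\varsigma^2Np
$$

to the MSE. Substituting (12) and expanding in powers of $\mathbf W$, we obtain

$$
\begin{aligned}
\mathrm{mse}&=1-2\,\mathrm{Tr}\{\mathbf D^{1/2}\mathbf Wf(\mathbf W)\}+\mathrm{Tr}\{\mathbf D\mathbf W^2f(\mathbf W)^2\}+\kappa\,\mathrm{Tr}\{\mathbf Wf(\mathbf W)^2\}\\
&=1-2\boldsymbol\psi^T\mathbf w+\mathbf w^T\boldsymbol\Pi\mathbf w.
\end{aligned}\tag{13}
$$

*2) Completing the square.* For $\mathbf w\ne\mathbf 0$, Lemma 1(c) gives $\mathbf w^T\boldsymbol\Pi\mathbf w\ge\kappa\,\mathrm{Tr}\{\mathbf Wf(\mathbf W)^2\}>0$. With $\mathbf w_*=\boldsymbol\Pi^{-1}\boldsymbol\psi$, every feasible pair thus satisfies

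$$
\mathrm{mse}=1-\boldsymbol\psi^T\boldsymbol\Pi^{-1}\boldsymbol\psi+(\mathbf w-\mathbf w_*)^T\boldsymbol\Pi(\mathbf w-\mathbf w_*).\tag{14}
$$

Since $\psi_1=\mathrm{Tr}\{\mathbf D^{1/2}\boldsymbol\Theta\}>0$, we have $\mathbf w_*\ne\mathbf 0$. So $\mathbf w=\mathbf w_*$ holds exactly when $\boldsymbol\mu=\gamma\mathbf w_*$ and $\varsigma=1/(\gamma\sqrt p)$ for some $\gamma\ne0$. By Lemma 1(c), the power constraint holds for exactly two values of $\gamma$, which differ in sign. This proves (9).

*3) Equal variances.* If $\boldsymbol\Theta=\theta\mathbf I_K$, permuting the rows of $\mathbf X$ does not change its distribution. All diagonal entries of $\mathbb E[\mathbf W^l]$ are therefore equal, and $\mathrm{Tr}\{\mathbf C\mathbf W^l\}=\mathrm{Tr}\{\mathbf C\}\,\zeta_l$ for $\mathbf C=\mathbf D^{1/2}$ and $\mathbf C=\mathbf D$. Inserting this into (8) gives (10). ∎

### B. Proof of Lemma 1

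Consider the complete bipartite graph on the MTs and the antennas. Attach $X_{ka}$ to a step from MT $k$ to antenna $a$, and its conjugate to the reverse step. The *monomial* of a walk is the product over its steps. We use two facts. A product of $2l$ such factors has expectation $O(N^{-l})$, by Hölder's inequality. Its expectation is zero if some edge occurs exactly once.

*Part (a).* The entry $[\mathbf W^l]_{kk}$ is the sum of the monomials of the closed walks of length $2l$ from $k$. A walk with non-zero expectation has at most $l$ distinct edges, and hence at most $l$ vertices besides $k$. The walks with fewer such vertices contribute $O(1/N)$ in total.

Each remaining walk goes around a tree with $l$ edges and crosses every edge once in each direction. These walks correspond bijectively to plane trees (rooted trees with ordered children) with root $k$ and distinctly labeled vertices. An edge at MT $k'$ contributes $\theta_{k'}/N$.

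Now sum over the labels; allowing repeated labels changes the sum by $O(1/N)$. Each antenna vertex yields the factor $1$. Each non-root MT vertex of degree $r$ yields $\frac1N\sum_{k'}\theta_{k'}^r\to\beta\,\mathrm{Tr}\{\boldsymbol\Theta^r\}$. Hence, uniformly in $k$,

$$
\mathbb E[\mathbf W^l]_{kk}=M_l(\theta_k)+o(1),\qquad M_l(t)=\sum_Tt^{\deg(\text{root})}\prod_v\beta\,\mathrm{Tr}\{\boldsymbol\Theta^{\deg v}\},\tag{15}
$$

where $T$ runs over the plane trees with $l$ edges and $v$ over their non-root MT vertices.

Let $b_j$ be the corresponding total weight of the plane trees with $j$ edges that are rooted at an antenna, so that $b_0=1$. For $j\ge1$, the same expansion applied to $\mathbf X^H\mathbf X$ gives

$$
b_j=\lim\tfrac1N\mathbb E[\mathrm{tr}\{(\mathbf X^H\mathbf X)^j\}]=\beta\,\mathrm{Tr}\{\mathbf W^j\}=\beta\,\mathrm{Tr}\{M_j(\boldsymbol\Theta)\}.
$$

Cutting the first edge at the root of a tree with $l+1$ edges gives $M_{l+1}(t)=t\sum_{j=0}^lb_jM_{l-j}(t)$. This is (3), so $M_l=m_l$, and (15) yields the formula for $\mathrm{Tr}\{\mathbf C\mathbf W^l\}$.

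For almost sure convergence, write the variance of $\mathrm{tr}\{\mathbf W^l\}$ as a sum of covariances over pairs of closed walks. Each covariance is $O(N^{-2l})$. It vanishes unless the two walks share an edge and together use each of their edges at least twice. In that case, their union is connected and has at most $2l$ edges.

If the union had $2l+1$ vertices, it would be a tree with every edge used exactly twice. This is impossible, because each closed walk in a tree uses the shared edge at least twice. So only $O(N^{2l})$ pairs contribute, and $\frac1K\mathrm{tr}\{\mathbf W^l\}$ has variance $O(K^{-2})$. Chebyshev's inequality and the Borel–Cantelli lemma finish part (a).

*Part (b).* Here $\zeta_l=m_l(\theta)$. By (3), the formal series $u=\sum_{l\ge1}\zeta_lz^l$ satisfies

$$
u=z\,\theta(1+u)(1+\beta u).\tag{16}
$$

The Lagrange inversion formula [14, Theorem 5.4.2] states that, if $u=z\,\Phi(u)$ with $\Phi(0)\neq0$, then the coefficient of $z^l$ in $u$ is $1/l$ times the coefficient of $x^{l-1}$ in $\Phi(x)^l$. For (16), the latter coefficient is $\theta^l\sum_i\binom li\beta^i\binom l{l-1-i}$. This gives (4).

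*Part (c).* Let $f$ have degree $r$ and leading coefficient $f_r$. We have $\mathrm{tr}\{\mathbf Wf(\mathbf W)^2\}=\|f(\mathbf W)\mathbf X\|^2$, and $[f(\mathbf W)\mathbf X]_{ka}$ is a linear combination of the monomials of the walks from $k$ to $a$ of length at most $2r+1$.

Take such a walk of length $2r+1$ with no repeated vertex. Its coefficient is $f_r$. Every other walk in the combination misses one of its edges, so the two monomials are orthogonal. By Pythagoras' theorem, keeping only the walks of this kind can only decrease the second moment. Summing over $k$ and $a$,

$$
\frac1K\mathbb E\|f(\mathbf W)\mathbf X\|^2\ \ge\ f_r^2\,\frac{N(N-1)\cdots(N-r)}{KN^{2r+1}}\sum_{k_0,\ldots,k_r\ \text{distinct}}\theta_{k_0}\theta_{k_1}^2\cdots\theta_{k_r}^2.\tag{17}
$$

The right-hand side converges to $f_r^2\,\mathrm{Tr}\{\boldsymbol\Theta\}\big(\beta\,\mathrm{Tr}\{\boldsymbol\Theta^2\}\big)^r>0$. ∎

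### C. Proof of Theorem 2

Every non-zero real polynomial $h$ has $\mathrm{Tr}\{h(\mathbf W)^2\}>0$. Indeed, Lemma 1(c) and the Cauchy–Schwarz inequality give

$$
0<\mathrm{Tr}\{\mathbf Wh(\mathbf W)^2\}^2\le\mathrm{Tr}\{h(\mathbf W)^2\}\,\mathrm{Tr}\{\mathbf W^2h(\mathbf W)^2\}.
$$

Put $\rho(x)=1-xg(x)$. Then $\mathbf A=\rho(\mathbf X^H\mathbf X)$ and $\mathbf X\mathbf A=\rho(\mathbf W)\mathbf X$. From $\rho(0)=1$ and (2), we obtain

$$
\begin{aligned}
\mathrm{Tr}\{\mathbf A^H\mathbf A\}&=1/\beta-1+\mathrm{Tr}\{\rho(\mathbf W)^2\},\\
P_{\rm AN}&=Nq\big(\mathrm{Tr}\{\mathbf D\mathbf W\rho(\mathbf W)^2\}+\beta\,\mathrm{Tr}\{\mathbf D\boldsymbol\Delta\}\,\mathrm{Tr}\{\mathbf A^H\mathbf A\}\big).
\end{aligned}
$$

The first line proves the strict inequality. Together, the two lines show that, for fixed $\mathrm{Tr}\{\mathbf A^H\mathbf A\}$, minimizing $P_{\rm AN}$ is the same as minimizing

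$$
\frac{\mathrm{Tr}\{\mathbf D\mathbf W\rho(\mathbf W)^2\}}{\mathrm{Tr}\{\mathbf D\}}+\epsilon\,\mathrm{Tr}\{\rho(\mathbf W)^2\}=\xi_1+\epsilon-2\boldsymbol\omega^T\boldsymbol\nu+\boldsymbol\nu^T\boldsymbol\Omega\boldsymbol\nu.
$$

For $\boldsymbol\nu\ne\mathbf 0$, we have $\boldsymbol\nu^T\boldsymbol\Omega\boldsymbol\nu\ge\epsilon\,\mathrm{Tr}\{\mathbf W^2g(\mathbf W)^2\}>0$. As in (14), the quadratic therefore has the unique global minimizer $\boldsymbol\Omega^{-1}\boldsymbol\omega$. ∎
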